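# Full abstraction for probabilistic PCF by separating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ehrhard, Pagani and Tasson that two terms of probabilistic PCF are observationally equivalent exactly when they have the same interpretation in probabilistic coherence spaces. Call a set of vectors *separating* if no non-zero linear form vanishes on it. We show by induction on types that the definable elements and the definable linear tests form separating sets. The induction rests on an exchange of summations and on a first derivative in one real variable. It replaces the parameterised testing terms of earlier proofs and the analysis of their coefficients.

## Introduction

A model of PCF [Plo77] is equationally fully abstract when it identifies exactly the terms that no program can tell apart. For probabilistic PCF, such a model is provided by probabilistic coherence spaces, which originate in [Gir04] and were developed by Danos and Ehrhard [DE11]. Types denote sets of non-negative vectors, and terms denote power series. Ehrhard, Pagani and Tasson proved full abstraction for a purely call-by-name language in [ETP14], and then in [EPT15, EPT18] for a language whose conditional passes integers by value. We work with the latter.

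Their proof treats the coordinates of a type one at a time. To a coordinate $a$ it attaches an argument $a^+$ and a test $a^-$, each depending on a list of probabilities. It then shows that, when the test is applied to a vector $w$, one designated monomial in these probabilities has a coefficient which determines $w_a$. Most of the work lies in allotting disjoint parameters to subterms and following that monomial through the substitution of one power series into another.

This method was adapted to call-by-push-value [ET19] and to the quantum lambda-calculus [CdV20]. Its most economical form known to us is that of Tsukada and Asada [TA24, Section 7], for Quantum FPC. They isolate the notion of a morphism *definable as a coefficient* of a definable power series in several parameters, and propagate this property through the type constructors.

Our aim is to dispense with parameters and designated coefficients. We never try to extract an individual coordinate by a term. The induction hypothesis only says that two sets, the definable elements and the definable linear tests, satisfy no non-trivial linear equation. This property is preserved by tensor products and, for sets containing $0$ and closed under midpoints, by promotion. Neither fact mentions the language. Given them, the induction step consists of writing down two terms. The whole argument is Lemmas 5–7.

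Several ingredients are borrowed. The mutual induction on arguments and tests comes from [ETP14, EPT15], as do the programming devices: probing an integer, running tests in sequence, and choosing an argument at random. The idea that it suffices for definable vectors to *span* was used by Selinger and Valiron [SV08] for a linear quantum calculus, where spaces are finite-dimensional and there is no exponential. Lemma 6 is an analogue of the classical fact, also proved by differentiation, that exponential vectors are total in Fock space [Par92, §19]. Our contribution is a notion of spanning which passes through the exponential and carries the whole induction.

**Contents.** Sections 1 and 2 recall the language and the model. The only result we import is the construction of the model from [DE11] (Proposition 1), which is needed to state the theorem and says nothing about definability. Section 3 proves adequacy by the usual logical relation, following [Plo77, DE11, EPT15]. Section 4 contains the new proof.

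## 1 Probabilistic PCF

Types and terms are given by

$$\sigma,\tau ::= \iota \mid \sigma\Rightarrow\tau,$$

$$M,N,P,R ::= x \mid \underline n \mid \mathsf{succ}(M) \mid \mathsf{if}(M,P,z\cdot R) \mid \lambda x^\sigma M \mid MN \mid \mathsf{coin}(p) \mid \mathsf{fix}(M),$$

with $n\in\mathbb N$ and $p\in[0,1]\cap\mathbb Q$. The typing rules are those of the simply typed lambda-calculus together with the following.

- Numerals and coins have type $\iota$, and so does $\mathsf{succ}(M)$ when $M:\iota$.
- If $M:\sigma\Rightarrow\sigma$, then $\mathsf{fix}(M):\sigma$.
- If $\Gamma\vdash M:\iota$, $\Gamma\vdash P:\sigma$ and $\Gamma,z:\iota\vdash R:\sigma$, then $\Gamma\vdash\mathsf{if}(M,P,z\cdot R):\sigma$.

All terms below are well typed.

### 1.1 Reduction rules

There are five deterministic rules, each of probability $1$:

$$(\lambda x^\sigma M)N\to M[N/x],\qquad \mathsf{fix}(M)\to M\,\mathsf{fix}(M),\qquad \mathsf{succ}(\underline n)\to\underline{n+1},$$

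$$\mathsf{if}(\underline 0,P,z\cdot R)\to P,\qquad \mathsf{if}(\underline{n+1},P,z\cdot R)\to R[\underline n/z].$$

The term $\mathsf{coin}(p)$ reduces to $\underline 0$ with probability $p$ and to $\underline 1$ with probability $1-p$. These rules apply inside the evaluation contexts

$$E ::= [\,] \mid EN \mid \mathsf{succ}(E) \mid \mathsf{if}(E,P,z\cdot R).$$

A term has at most one redex in evaluation position. We write $M\xrightarrow{p}M'$ for a step of probability $p$.

### 1.2 Observational equivalence

The weight of a finite reduction sequence is the product of the probabilities of its steps. For closed $M:\iota$, let $\Pr(M)_n$ be the total weight of the sequences from $M$ to $\underline n$. Thus $\Pr(M)$ is the sub-probability distribution of the results of $M$.

Let $\Gamma\vdash M:\sigma$ and $\Gamma\vdash M':\sigma$. An *observation context* $C$ for these terms is a closed term of type $\iota$ with any number of holes of type $\sigma$, each in the scope of binders for the variables of $\Gamma$. We write $M\sim M'$ if

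$$\Pr(C[M])_0=\Pr(C[M'])_0\quad\text{for every such }C.$$

### 1.3 Basic examples

We use the following abbreviations, in which $z$ is fresh:

$$\begin{aligned}
\Omega&=\mathsf{fix}(\lambda x^\sigma x),\\
M;N&=\mathsf{if}(M,N,z\cdot\Omega),\\
M\oplus N&=\mathsf{if}(\mathsf{coin}(1/2),M,z\cdot N),\\
\mathsf{prob}_0&=\lambda x^\iota\,(x;\underline 0),\\
\mathsf{prob}_{n+1}&=\lambda x^\iota\,\mathsf{if}(x,\Omega,z\cdot\mathsf{prob}_n\,z).
\end{aligned}$$

The first three are available at every result type. Sequencing associates to the right.

## 2 Probabilistic coherence spaces

Let $I$ be a countable set and $\mathbb R_+=[0,\infty)$. Vectors of $\mathbb R_+^I$ are ordered coordinatewise, and $e_a$ is the unit vector at $a\in I$. We write $\mathcal M(I)$ for the set of finite multisets $\mu=[a_1,\dots,a_k]$ over $I$. Multiset union is written $+$, and $\mu(a)$ is the multiplicity of $a$ in $\mu$. We put

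$$\langle c,u\rangle=\sum_a c_au_a,\qquad (u\otimes v)_{a,b}=u_av_b,\qquad u^{[a_1,\dots,a_k]}=u_{a_1}\cdots u_{a_k}.$$

The *promotion* of $u\in\mathbb R_+^I$ is $u^!=(u^\mu)_{\mu\in\mathcal M(I)}$. In particular $0^!=e_{[\,]}$.

### 2.1 Types and morphisms

The space interpreting a type $\sigma$ consists of a countable set $|\sigma|$ and a set $\mathsf P\sigma\subseteq\mathbb R_+^{|\sigma|}$. At ground type, $|\iota|=\mathbb N$ and $\mathsf P\iota$ is the set of sub-probability distributions. At function types,

$$|\sigma\Rightarrow\tau|=\mathcal M(|\sigma|)\times|\tau|,\qquad \mathsf P(\sigma\Rightarrow\tau)=\{t\mid t(u)\in\mathsf P\tau\text{ for all }u\in\mathsf P\sigma\},$$

where

$$t(u)_b=\sum_\mu t_{\mu,b}\,u^\mu.$$

The vector $t(u)$ is linear in $t$. By monotone convergence, it commutes with suprema of increasing sequences in $t$ and in $u$.

A *morphism* is a map $\mathsf P\sigma_1\times\dots\times\mathsf P\sigma_k\to\mathsf P\tau$ whose coordinates are power series, with coefficients in $\mathbb R_+$, in the coordinates of its arguments. We take the following basic properties of the model from [DE11].

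**Proposition 1.**

1. *The set $\mathsf P\sigma$ contains $0$ and a positive multiple of each $e_a$. It is closed under suprema of increasing sequences, and under countable combinations $\sum_i\alpha_iu_i$ with $\alpha_i\ge0$ and $\sum_i\alpha_i\le1$.*
2. *Projections, evaluation $(t,u)\mapsto t(u)$ and the least fix-point operator $t\mapsto\sup_k t^k(0)$ are morphisms. Morphisms are closed under composition and currying.*

A morphism determines its coefficients. Indeed, set all but finitely many variables to $0$. By (1), the remaining ones can range over a box $[0,\varepsilon]^n$, and the coefficients of a convergent power series are determined by its values on such a box.

### 2.2 Interpreting terms

A term $M$ of type $\sigma$ in context $\Gamma=(x_1:\sigma_1,\dots,x_k:\sigma_k)$ denotes a morphism $[\![M]\!]:\prod_i\mathsf P\sigma_i\to\mathsf P\sigma$. The interpretation of [EPT15] is given by

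$$\begin{aligned}
[\![x_i]\!](\vec u)&=u_i,\\
[\![\underline n]\!](\vec u)&=e_n,\\
[\![\mathsf{coin}(p)]\!](\vec u)&=pe_0+(1-p)e_1,\\
[\![\mathsf{succ}(M)]\!](\vec u)&=\textstyle\sum_n[\![M]\!](\vec u)_n\,e_{n+1},\\
[\![\mathsf{if}(M,P,z\cdot R)]\!](\vec u)&=[\![M]\!](\vec u)_0\,[\![P]\!](\vec u)+\textstyle\sum_n[\![M]\!](\vec u)_{n+1}\,[\![R]\!](\vec u,e_n),\\
[\![\lambda x^\sigma M]\!](\vec u)(v)&=[\![M]\!](\vec u,v),\\
[\![MN]\!](\vec u)&=[\![M]\!](\vec u)\big([\![N]\!](\vec u)\big),\\
[\![\mathsf{fix}(M)]\!](\vec u)&=\textstyle\sup_k t^k(0),\quad\text{where }t=[\![M]\!](\vec u).
\end{aligned}$$

These clauses define morphisms by Proposition 1, whose first part covers the successor and the conditional. For closed $M:\sigma$ we regard $[\![M]\!]$ as an element of $\mathsf P\sigma$.

**Lemma 2.** *For closed $M:\iota$, one has $\Pr(M)\le[\![M]\!]$.*

*Proof.* An induction on $N$ gives $[\![N[P/x]]\!](\vec u)=[\![N]\!](\vec u,[\![P]\!](\vec u))$. Hence the five deterministic rules preserve the interpretation. The interpretation of a coin is the weighted mean of those of its two reducts. For closed $E[N]$, the vector $[\![E[N]]\!]$ is a linear function of $[\![N]\!]$, by induction on $E$. So every reducible closed term satisfies

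$$[\![M]\!]=\sum_{M\xrightarrow{p}M'}p\,[\![M']\!].$$

By induction on $k$, the sequences of length at most $k$ from $M$ to $\underline n$ therefore have total weight at most $[\![M]\!]_n$. Let $k$ tend to infinity. ∎

**Examples.** Leaving the environment $\vec u$ implicit, the terms of Section 1.3 satisfy

$$[\![\Omega]\!]=0,\qquad [\![M;N]\!]=[\![M]\!]_0\,[\![N]\!],\qquad [\![M\oplus N]\!]=\tfrac12\big([\![M]\!]+[\![N]\!]\big).$$

By induction on $n$, we also have $[\![\mathsf{prob}_n]\!](u)=u_ne_0$.

## 3 Adequacy

Define a relation $u\lhd M$ between elements of $\mathsf P\sigma$ and closed terms of type $\sigma$, by induction on $\sigma$:

- at type $\iota$, $u\lhd M$ means $u\le\Pr(M)$;
- at a function type, $t\lhd M$ means that $t(v)\lhd MQ$ whenever $v\lhd Q$.

At type $\tau_1\Rightarrow\dots\Rightarrow\tau_h\Rightarrow\iota$, the statement $t\lhd M$ thus says that $t(\vec v)\le\Pr(M\vec Q)$ whenever $v_j\lhd Q_j$ for all $j$. Here $t(\vec v)$ stands for $t(v_1)\cdots(v_h)$. We need three observations.

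**(a)** One has $0\lhd M$, and $\{t\mid t\lhd M\}$ is closed under suprema of increasing sequences. This holds because $t\mapsto t(\vec v)$ preserves $0$ and such suprema.

**(b)** If $M\to M'$ is an instance of a deterministic rule and $t\lhd M'$, then $t\lhd M$. This holds because $\Pr(M\vec Q)=\Pr(M'\vec Q)$.

**(c)** If $N$ and $E[N]$ are closed of type $\iota$, then

$$\Pr(E[N])\ge\sum_n\Pr(N)_n\Pr(E[\underline n]).$$

Indeed, a sequence from $N$ to $\underline n$, performed inside $E$, can be continued by any sequence from $E[\underline n]$ to a numeral, and the weights multiply. Distinct pairs give distinct sequences, since the junction is the first term of the form $E[\underline n]$.

**Lemma 3.** *Let $x_1:\sigma_1,\dots,x_k:\sigma_k\vdash M:\sigma$, and let $u_i\lhd P_i$ for each $i$. Then $[\![M]\!](\vec u)\lhd M[\vec P/\vec x]$.*

*Proof.* By induction on $M$. We write $N^*$ for $N[\vec P/\vec x]$. The cases of variables, numerals, coins and applications follow from the definitions.

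Let $M=\lambda x\,N$ and $v\lhd Q$. The inductive hypothesis gives $[\![N]\!](\vec u,v)\lhd N^*[Q/x]$, and (b) gives $[\![M]\!](\vec u)(v)\lhd M^*Q$.

Let $M=\mathsf{fix}(N)$ and $t=[\![N]\!](\vec u)$, so that $t\lhd N^*$. If $t^j(0)\lhd M^*$, then $t^{j+1}(0)\lhd N^*M^*$, and so $t^{j+1}(0)\lhd M^*$ by (b). Observation (a) supplies the case $j=0$ and the passage to the supremum.

Let $M=\mathsf{succ}(N)$. By (c) and the inductive hypothesis,

$$\Pr(M^*)\ge\sum_n\Pr(N^*)_n\,e_{n+1}\ge[\![M]\!](\vec u).$$

Let $M=\mathsf{if}(N,P,z\cdot R)$, and let $v_j\lhd Q_j$ be arguments leading to type $\iota$. Apply (c) to $E=\mathsf{if}([\,],P^*,z\cdot R^*)\,\vec Q$, and then the inductive hypotheses, using $e_n\lhd\underline n$:

$$\begin{aligned}
\Pr(M^*\vec Q)&\ge\Pr(N^*)_0\Pr(P^*\vec Q)+\sum_n\Pr(N^*)_{n+1}\Pr(R^*[\underline n/z]\,\vec Q)\\
&\ge[\![N]\!](\vec u)_0\,[\![P]\!](\vec u)(\vec v)+\sum_n[\![N]\!](\vec u)_{n+1}\,[\![R]\!](\vec u,e_n)(\vec v)\\
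&=[\![M]\!](\vec u)(\vec v).
\end{aligned}$$

This covers all cases. ∎

**Theorem 4 (Adequacy).** *For closed $M:\iota$, one has $[\![M]\!]=\Pr(M)$. For terms $M,M'$ of the same type in the same typing context, $[\![M]\!]=[\![M']\!]$ implies $M\sim M'$.*

*Proof.* The first statement combines Lemmas 2 and 3. For the second, an induction on $C$ gives $[\![C[M]]\!]=[\![C[M']]\!]$, and the first statement applies. ∎

## 4 Full abstraction

### 4.1 Intuition

Suppose that no definable linear test distinguishes two vectors $w$ and $w'$. Then all these tests satisfy the linear equation with coefficients $w-w'$. So it is enough to show that they satisfy no non-trivial linear equation.

A function is tested by applying it to an argument $u$ and submitting the result to a test $l$. This is the linear test $u^!\otimes l$. We therefore need to know that absence of linear equations is preserved by tensor products and by promotion.

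For promotion, some hypothesis is necessary: the set $\{0,1\}\subseteq\mathbb R_+$ satisfies no non-trivial linear equation, yet it satisfies $u-u^2=0$. Probabilistic choice supplies what is missing. It lets us move slightly from one definable element in the direction of another, and differentiating along that move turns a power series equation into a linear one.

### 4.2 Useful notions and constructs

Let $I$ be countable. A family $c\in\mathbb R^I$, of arbitrary signs, *annihilates* $u\in\mathbb R_+^I$ if the sum $\langle c,u\rangle$ converges absolutely and equals $0$. It annihilates a set if it annihilates each of its elements.

A set $A\subseteq\mathbb R_+^I$ is *separating* if only $c=0$ annihilates it. For finite $I$, this means that $A$ spans $\mathbb R^I$. Any superset of a separating set is separating. We write

$$A\otimes B=\{u\otimes v\mid u\in A,\ v\in B\},\qquad A^!=\{u^!\mid u\in A\}.$$

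**Lemma 5 (Tensor).** *Let $A\subseteq\mathbb R_+^I$ be separating.*

1. *Let $w\in\mathbb R_+^J$. If $c\in\mathbb R^{I\times J}$ annihilates $A\otimes\{w\}$, then each row $(c_{a,b})_{b\in J}$ annihilates $w$.*
2. *If $B\subseteq\mathbb R_+^J$ is separating, then so is $A\otimes B$.*

*Proof.* (1) For each $a$, some $u\in A$ has $u_a>0$, since otherwise $e_a$ would annihilate $A$. Hence $d_a=\sum_bc_{a,b}w_b$ converges absolutely. Summing the absolutely convergent series $\langle c,u\otimes w\rangle$ by rows shows that $d$ annihilates every $u\in A$. So $d=0$.

(2) If $c$ annihilates $A\otimes B$, then each of its rows annihilates $B$ by (1), and is therefore zero. ∎

**Lemma 6 (Promotion).** *If $A\subseteq\mathbb R_+^I$ is separating, contains $0$ and is closed under midpoints, then $A^!$ is separating.*

*Proof.* View $c\in\mathbb R^{\mathcal M(I)}$ as a formal power series, with partial derivatives

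$$(\partial_ac)_\mu=(\mu(a)+1)\,c_{\mu+[a]}.$$

We claim that *if $c$ annihilates $A^!$, then each $\partial_ac$ annihilates $(\frac12A)^!$.*

Fix $u\in\frac12A$ and let $v\in A$. For $r=\frac12,\frac14,\frac18,\dots$, the vector $u+rv$ lies in $A$, being the midpoint of $2u\in A$ and $2rv\in A$. So

$$g(r)=\sum_\mu c_\mu(u+rv)^\mu$$

vanishes at these values of $r$. Expand all the products. Since $u,v\ge0$, for $0\le r\le\frac12$ the absolute values of the resulting terms add up to at most $\sum_\mu|c_\mu|(u+v/2)^\mu$, which is finite. Thus $g$ is a convergent power series in $r$ with zeros accumulating at $0$, and

$$0=g'(0)=\sum_{a,\mu}(\partial_ac)_\mu\,v_a\,u^\mu,$$

where the sum converges absolutely. This holds for every $v\in A$, so Lemma 5(1) with $w=u^!$ proves the claim.

The set $\frac12A$ satisfies the same hypotheses as $A$, so the claim can be iterated. If $c$ annihilates $A^!$, then every $\partial_{a_1}\cdots\partial_{a_k}c$, for $k\ge0$, annihilates $0^!=e_{[\,]}$. Its constant coefficient is therefore zero. That coefficient is a positive multiple of $c_{[a_1,\dots,a_k]}$, so $c=0$. ∎

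### 4.3 Proof of Full Abstraction

For each type $\sigma$, consider two subsets of $\mathbb R_+^{|\sigma|}$.

- The set $D_\sigma$ of *definable elements* consists of the vectors $[\![N]\!]$ with $N$ closed of type $\sigma$.
- The set $L_\sigma$ of *definable linear tests* consists of the vectors $l$ for which some closed $T:\sigma\Rightarrow\iota$ satisfies $[\![T]\!](u)_0=\langle l,u\rangle$ for all $u\in\mathsf P\sigma$. We then say that $T$ *defines* $l$.

**Lemma 7.** *For every type $\sigma$, the sets $D_\sigma$ and $L_\sigma$ are separating.*

*Proof.* By induction on the type. Both $D_\iota$ and $L_\iota$ contain every $e_n$, by means of $\underline n$ and $\mathsf{prob}_n$, so they are separating. Assume the statement for $\sigma$ and $\tau$.

*Tests at $\sigma\Rightarrow\tau$.* Let $u=[\![N]\!]\in D_\sigma$ and let $T$ define $l\in L_\tau$. Then

$$[\![\lambda f\;T(fN)]\!](t)_0=\langle l,t(u)\rangle=\sum_{\mu,b}t_{\mu,b}\,u^\mu\, l_b=\langle u^!\otimes l,t\rangle.$$

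Hence $L_{\sigma\Rightarrow\tau}\supseteq D_\sigma^!\otimes L_\tau$. The set $D_\sigma$ contains $0$ and is closed under midpoints, by means of $\Omega$ and $\oplus$. So $L_{\sigma\Rightarrow\tau}$ is separating by Lemmas 6 and 5(2).

*Elements at $\sigma\Rightarrow\tau$.* Let $c$ annihilate $D_{\sigma\Rightarrow\tau}$, and fix $k\ge0$. Take any $l^1,\dots,l^k\in L_\sigma$, defined by $T_1,\dots,T_k$, and any $v=[\![N]\!]\in D_\tau$. The term

$$F=\lambda x^\sigma\,(T_1x;\ \cdots\ ;T_kx;\ N)$$

satisfies $[\![F]\!](u)=\langle l^1,u\rangle\cdots\langle l^k,u\rangle\,v$. Since a morphism determines its coefficients, $[\![F]\!]_{\mu,b}$ is the sum of the non-negative numbers $l^1_{a_1}\cdots l^k_{a_k}v_b$ over the tuples with $[a_1,\dots,a_k]=\mu$. Therefore

$$0=\langle c,[\![F]\!]\rangle=\sum_{a_1,\dots,a_k,b}c_{[a_1,\dots,a_k],b}\;l^1_{a_1}\cdots l^k_{a_k}\,v_b,$$

with absolute convergence. In other words, the family $(a_1,\dots,a_k,b)\mapsto c_{[a_1,\dots,a_k],b}$ annihilates $L_\sigma^{\otimes k}\otimes D_\tau$. This set is separating by Lemma 5(2), so the family is zero. As $k$ was arbitrary, $c=0$. ∎

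**Main statements.** Lemma 7 separates arbitrary elements of the model, whether definable or not.

**Theorem 8 (Separation).** *If $w,w'\in\mathsf P\sigma$ are distinct, then some closed $T:\sigma\Rightarrow\iota$ satisfies $[\![T]\!](w)_0\ne[\![T]\!](w')_0$.*

*Proof.* Otherwise $\langle l,w\rangle=\langle l,w'\rangle\le1$ for every $l\in L_\sigma$. Then $w-w'$ annihilates $L_\sigma$, and $w=w'$ by Lemma 7. ∎

**Theorem 9 (Full Abstraction).** *Let $\Gamma\vdash M:\sigma$ and $\Gamma\vdash M':\sigma$. Then $M\sim M'$ if and only if $[\![M]\!]=[\![M']\!]$.*

*Proof.* Equal interpretations give equivalent terms by Theorem 4. Conversely, suppose that $[\![M]\!]\ne[\![M']\!]$, and let $\vec x$ list the variables of $\Gamma$. The vectors $w=[\![\lambda\vec x\,M]\!]$ and $w'=[\![\lambda\vec x\,M']\!]$ are distinct. Take $T$ from Theorem 8 and put $C=T(\lambda\vec x\,[\,])$. By Theorem 4,

$$\Pr(C[M])_0=[\![T]\!](w)_0\ne[\![T]\!](w')_0=\Pr(C[M'])_0.$$

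So $M\not\sim M'$. ∎

## Conclusion

Beyond adequacy, full abstraction follows from two closure properties of separating sets and from the terms $\lambda f\,T(fN)$ and $\lambda x\,(T_1x;\cdots;T_kx;N)$. Randomness enters the separation argument at one place, where a fair coin makes the definable elements closed under midpoints.

Unlike the construction of [EPT15], the argument does not attach an explicit family of tests to each coordinate, which the theorem does not require. It also relies on induction on simple types, and we have not treated the recursive types of [ET19, TA24].
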